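# The axiomatic characterization of genuine equivariant factorization homology for compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horev characterized genuine equivariant factorization homology by excision and continuity, for finite groups and presentable targets. We construct and characterize it for every compact Lie group, allowing all closed subgroups and all smooth actions. Excision and continuity no longer suffice, and we identify the one further axiom that is needed. The target only has to be distributive over parametrized sifted colimits, which for finite groups proves a conjecture of Horev. As an application we construct norms of genuine spectra along arbitrary inclusions of compact Lie groups and compute their geometric fixed points.

## 1. Introduction

### Known results

Ayala and Francis [AF] characterized factorization homology by ⊗-excision. Weelinck [We] gave a non-genuine version for finite group actions. To my knowledge, the best genuine versions are the following.

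* **Horev** [Ho, §6]. Let $G$ be finite, and let $\mathcal C$ be a presentable $G$-symmetric monoidal category, so that indexed tensor products distribute over all parametrized colimits. Then $G$-disk algebras in $\mathcal C$ are equivalent to $G$-symmetric monoidal functors on manifolds that satisfy ⊗-excision (E) and respect sequential unions (S).
* **Miladinović** [Mi1, 9.4.3], summarized in [Mi2], extended this to compact Lie groups, but only over orbits with *finite* stabilizers. That theory has no values at subgroups of positive dimension.

In his introduction Horev conjectures that distributivity over parametrized sifted colimits is enough. He also raises the case of compact Lie groups and names two obstacles: handle bundles can be nontrivial, and there are no norms along subgroups of infinite index.

Hilman, Juran and Stewart [HJS] recently constructed coherent finite-index norms on genuine $G$-spectra for compact Lie $G$. Blumberg, Hill and Mandell [BHM] proposed a point-set norm for arbitrary closed subgroups and conjectured its basic properties. An ∞-categorical construction of such norms is announced in [HJS] as future work of Juran and Stewart.

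### New results

Fix a compact Lie group $G$ and a dimension $n$. Fix also a family $\mathcal F$ of closed subgroups, closed under conjugation and passage to closed subgroups. The main case is the family of all closed subgroups.

An *$H$-disk* is an $H$-vector bundle of rank $n$ over a finite $H$-set. A *tube* is an $n$-dimensional $H$-manifold $H\times_L E$, with $E$ a representation of a closed subgroup $L\le H$. If $\dim L<\dim H$, the tube contains no nonempty $H$-disk. The new *orbit axiom* (O) says that the value on such a tube is obtained freely from the unit and from its restrictions to proper subgroups of $H$. All precise definitions are in §2.

**Theorem A.** Let $\mathcal M$ be the $G$-symmetric monoidal category of $n$-manifolds with any tangential structure, and let $\mathcal D\subset\mathcal M$ consist of the disks. Let $\mathcal C$ be a sifted-distributive $G$-symmetric monoidal category. Then restriction to $\mathcal D$ has a fully faithful left adjoint
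$$\int:\operatorname{Fun}^\otimes_G(\mathcal D,\mathcal C)\longrightarrow\operatorname{Fun}^\otimes_G(\mathcal M,\mathcal C),$$
and $\int_MA$ is the parametrized colimit of $A$ over the disks in $M$. The essential image consists exactly of the functors satisfying (E), (S) and (O).

Axiom (O) is vacuous when the groups in $\mathcal F$ are finite. So Theorem A contains Horev's theorem and proves his conjecture. In that case no parametrized hypothesis is needed at all.

**Corollary B.** Suppose the groups in $\mathcal F$ are finite. Suppose each $\mathcal C_{G/H}$ has ordinary sifted colimits, preserved by restrictions, tensor products and norms. Then $\int$ is an equivalence onto the functors satisfying (E) and (S).

For example, $G$-spectra with direct sum and induction satisfy this hypothesis but not Horev's.

In the next two statements $\mathcal F$ consists of all closed subgroups. Write $\Phi^H$ for geometric fixed points, and $\operatorname{Disj}^H(M)$ for the poset of invariant open subsets of $M$ that are $H$-disks.

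**Theorem C.** Let $\underline{\mathrm{Sp}}_G$ denote genuine $G$-spectra, with smash products and finite-index norms.

1. For a $G$-representation $V$, factorization homology identifies $\operatorname{Alg}_{\mathbb E_V}(\underline{\mathrm{Sp}}_G)$ with the category of $G$-symmetric monoidal functors $F$ on $V$-framed manifolds that satisfy (E), (S), and the following: the unit $\mathbb S\to\Phi^HF(H\times_LE)$ is an equivalence for every framed tube with $\dim L<\dim H$.
2. For any tangential structure, disk algebra $A$ and structured $H$-manifold $M$,
$$\Phi^H\!\int_MA\ \simeq\ \operatorname*{colim}_{D\in\operatorname{Disj}^H(M)}\Phi^HA(D).$$
3. Axiom (O) cannot be omitted. For $G=S^1$ and every $n\ge1$, there is a $G$-symmetric monoidal functor from $n$-manifolds to $\underline{\mathrm{Sp}}_G$ that satisfies (E) and (S) and is not a factorization homology.

**Corollary D.** Let $H\le G$ be any closed subgroup and $V=T_{eH}(G/H)$. Factorization homology over $G/H$ defines a functor
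$$N_H^G:\operatorname{Alg}_{\mathbb E_V}(\underline{\mathrm{Sp}}_H)\to\mathrm{Sp}^G,$$
which is the usual norm when $H$ has finite index. For closed $K\le G$, the spectrum $\Phi^KN_H^GA$ is the colimit of a diagram on $\operatorname{Disj}^K(G/H)$ whose value at $D$ is
$$\bigotimes_{KgH}\Phi^{H\cap g^{-1}Kg}A,$$
with one factor for each $K$-orbit of centres of $D$. In particular, $\Phi^KN_H^GA\simeq\mathbb S$ if the identity component of $K$ is not subconjugate to $H$.

For $H=e$, the last assertion is one that [BHM] conjecture for their model. I do not claim a comparison with that point-set model.

The overall strategy of Kan extension, Seifert–van Kampen and handle induction comes from [HA, §5.5], [AF] and [Ho]. The idea of defining a norm by integrating over $G/H$ comes from [BHM]. The orbit category of a compact Lie group is not orbital in general, so we construct the monoidal Kan extension directly. Theorem A and Corollary B do not depend on [HJS].

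## 2. Definitions

"Category" means ∞-category, and topological categories are replaced by their coherent nerves. "Final" means cofinal in the sense of [HTT]. Manifolds are smooth, second countable and without boundary. Let $\mathcal O$ be the category of $G$-orbits with stabilizers in $\mathcal F$.

### 2.1 Covers and manifolds

A *cover* $b=(p:U\to O)$ is an equivariant finite covering of an orbit, possibly empty. A *manifold over $b$* is a smooth $G$-map $M\to U$ whose fibres are $n$-manifolds. For $U=O=G/H$, taking the fibre identifies these with $H$-manifolds. We use this identification freely.

A morphism $(M\to U\to O)\to(M'\to U'\to O')$ consists of:

* a $G$-map $\varphi:O'\to O$;
* a union of orbits $Z\subset\varphi^*U$ and a $G$-map $\alpha:Z\to U'$ over $O'$;
* an equivariant open embedding $e:Z\times_UM\to M'$ over $\alpha$.

Over each $o'\in O'$ this is a partially defined map $U_{\varphi(o')}\to U'_{o'}$, covered by a partially defined embedding. Such data compose strictly. Call the resulting category $\mathbf{Mfld}^\otimes$. Omitting $M,M',e$ gives the category $\mathbb B$ of covers.

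To topologize the morphisms, choose $o'\in O'$ with stabilizer $L$. A morphism is determined by the point $\varphi(o')\in O^L$ and by its fibre over $o'$. The centralizer of $L$ acts on these data by translating the source, and its orbits in $O^L$ are open. Local sections of the orbit maps therefore give local trivializations over $O^L$. In these, partial maps get the discrete topology and embeddings get the weak $C^\infty$ topology.

The functors $\mathbf{Mfld}^\otimes\to\mathbb B\to\mathcal O^{op}$ are then fibre bundles on mapping spaces. By [HTT, 2.4.1.10] both are cocartesian fibrations. Transport along $(\varphi,Z,\alpha)$ sends $M$ to $Z\times_UM\to U'$. For finite $G$ these are the categories of [Ho, §3.4], in the topological model of [HKZ, §2].

The fibre of $\mathbb B$ over $G/H$ is the ordinary category of finite pointed $H$-sets. Maps of orbits act by pullback and homotopies act by path lifting. Thus $\mathbb B$ is the usual $G$-category of finite pointed $G$-sets.

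A morphism of $\mathbb B$ is *inert* if $\alpha$ is invertible. It is *active* if $\varphi$ is invertible and $Z=\varphi^*U$. These classes form a factorization system. Indeed, they do so in each fibre, pullback preserves both classes, and cocartesian morphisms are left orthogonal to morphisms in the fibres.

We write $W$ for the identity cover of an orbit $W$. Inert morphisms $b\to W$ are the same as $G$-maps $\psi:W\to U$. They span a full subcategory of $\mathbb B_{b/}$ equivalent to $(\mathcal O_{/U})^{op}$.

### 2.2 Monoidal categories and tangential structures

For a functor $\mathcal C:\mathbb B\to\mathrm{Cat}_\infty$, write $f_!$ for transport along $f$. Write $\psi^*$ for transport along the inert morphism given by $\psi:W\to U$. We call $\mathcal C$ a *$G$-symmetric monoidal category* if it satisfies the Segal condition
$$\mathcal C_b\xrightarrow{\ \simeq\ }\prod_{W\subset U}\mathcal C_W,$$
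where $W$ runs over the orbits of $U$. The category of natural transformations is denoted $\operatorname{Fun}^\otimes_G$. For finite $G$ this is the definition in [Ho, Appendix B].

Fold maps give tensor products, and covers $G/L\to G/H$ give finite-index norms. Forgetting $O$ maps $\mathbb B$ to the category of spans $U\leftarrow Z\to U'$. So a category with finite-index norms in the sense of [HJS] gives an example.

Let $\mathbf{Mfld}$ be the $G$-symmetric monoidal category classifying $\mathbf{Mfld}^\otimes\to\mathbb B$. A *tangential structure* is a $G$-symmetric monoidal functor $\mathcal M\to\mathbf{Mfld}$, with $\mathcal M$ essentially small, such that:

* **(T1)** each $\mathcal M_b\to\mathbf{Mfld}_b$ is a right fibration;
* **(T2)** for active $b\to b'$, the functor $\mathcal M_b\to\mathbf{Mfld}_b\times_{\mathbf{Mfld}_{b'}}\mathcal M_{b'}$ is an equivalence.

Horev's structures, given by lifts of $M\to BO_n(G)$ to a $G$-space $B$, satisfy both conditions, since the space of lifts depends only on the total space $M$.

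For general $G$, let $\theta$ be a $G$-vector bundle of rank $n$. A *$\theta$-structure* on $M\to U$ is an equivariant bundle map from the vertical tangent bundle to $\theta$ that is an isomorphism on fibres. Add such a structure to each object of $\mathbf{Mfld}^\otimes$. Add to each morphism a Moore path of structures on $Z\times_UM$, from the one restricted from $M$ to the one pulled back along $e$.

The forgetful maps on mapping spaces are fibrations whose fibres are path spaces. So we again get a cocartesian fibration over $\mathbb B$, and $\mathcal M_b\to\mathbf{Mfld}_b$ is the right fibration whose fibres are the spaces of structures. These spaces take disjoint unions to products and are unchanged by active transport. This gives the Segal condition and (T2). A *$V$-framing* is the case where $\theta$ is a representation $V$ over a point.

An object of $\mathcal M_b$ is a *disk* if its manifold is diffeomorphic over $U$ to a $G$-vector bundle over a finite equivariant covering $\widetilde U$ of $U$. The disks form a full $G$-symmetric monoidal subcategory $\mathcal D$.

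By (T1), slices of $\mathcal M_b$ agree with slices of $\mathbf{Mfld}_b$. In particular, $x\in\mathcal M_{G/H}$ restricts functorially to objects $x|N$, for $N$ an invariant open subset of its underlying manifold. By (T1) and (T2), the empty manifold has a unique structure and is initial.

### 2.3 Parametrized colimits

Let $U$ be a finite union of orbits. A *$U$-category* is a functor $\mathcal K:(\mathcal O_{/U})^{op}\to\mathrm{Cat}_\infty$, extended to finite unions of orbits by products. Let $\operatorname{Un}(\mathcal K)\to\mathcal O_{/U}$ be its *cartesian* unstraightening. Our $\mathcal C$ restricts to a $U$-category $\mathcal C|_U$.

For a $U$-functor $P:\mathcal K\to\mathcal C|_U$ and $c\in\prod_{W\subset U}\mathcal C_W$, the space of cones under $P$ with vertex $c$ is
$$\operatorname{Cone}(P,c)=\lim_{(\psi,k)\in\operatorname{Un}(\mathcal K)^{op}}\operatorname{Map}(P(k),\psi^*c).\tag{1}$$
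A cone is *universal* if it corepresents this functor of $c$. It is a *colimit* if its restriction along every $W\to U$ is universal. This is the usual notion [Sh]. Precomposition with a fibrewise final $U$-functor does not change (1) [Sh, Theorem 6.7].

Call a small $U$-category $\mathcal K$ *sifted* if $\mathcal K(W)\to\mathcal K(W')$ is final for every orbit $W$ over $U$ and every cover $W'\to W$. Equivalently, the fibres are sifted and the finite-index restrictions are final. This agrees with the notion of Shah and of [HJS, Proposition B.7].

For a cover $b=(p:U\to O)$, put $(p_*\mathcal K)(\varphi)=\mathcal K(\varphi^*U)$. The Segal condition identifies $p_*(\mathcal C|_U)(\varphi)$ with $\mathcal C_{\varphi^*b}$. The active morphism $a_p:b\to O$ and its pullbacks thus define an $O$-functor $p_\otimes:p_*(\mathcal C|_U)\to\mathcal C|_O$.

Following Nardin's definition of distributivity [Na], call $\mathcal C$ **sifted-distributive** if:

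* **(C1)** every diagram in $\mathcal C$ indexed by a sifted $U$-category has a colimit;
* **(C2)** for every cover $p:U\to O$ and every colimit cone $\mathcal K^\triangleright\to\mathcal C|_U$ with $\mathcal K$ sifted, the following cone is a colimit:
$$(p_*\mathcal K)^\triangleright\to p_*(\mathcal K^\triangleright)\to p_*(\mathcal C|_U)\xrightarrow{p_\otimes}\mathcal C|_O .$$

### 2.4 The axioms

A *collar gluing* of an $H$-manifold $M$ is a smooth invariant map $f:M\to[-1,1]$ with an equivariant trivialization $f^{-1}(-1,1)\cong M_0\times(-1,1)$ over $(-1,1)$. Put $M_-=f^{-1}[-1,1)$ and $M_+=f^{-1}(-1,1]$. Let $\mathcal I$ be the poset of proper open subsets of $[-1,1]$ with finitely many components.

For $O=G/H$, let $\mathcal P\subset\mathcal O_{/O}$ be the sieve of non-invertible maps to $O$. Let
$$r:\mathcal C_O\to\lim_{W\in\mathcal P^{op}}\mathcal C_W$$
be restriction to the proper subgroups of $H$. Recall that $u:X\to Y$ is *$r$-cocartesian* if, for all $c$, it induces an equivalence
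$$\operatorname{Map}(Y,c)\simeq\operatorname{Map}(X,c)\times_{\operatorname{Map}(rX,rc)}\operatorname{Map}(rY,rc).\tag{2}$$

Let $F\in\operatorname{Fun}_G^\otimes(\mathcal M,\mathcal C)$. The axioms are imposed for every $H\in\mathcal F$ and every $x\in\mathcal M_{G/H}$, with underlying $H$-manifold $M$.

* **(E)** For every collar gluing $f$, the natural cone exhibits $F(x)$ as $\operatorname{colim}_{I\in\mathcal I}F(x|f^{-1}I)$.
* **(S)** For every exhaustion $M_1\subset M_2\subset\cdots$ by invariant open sets, the natural cone exhibits $F(x)$ as $\operatorname{colim}_iF(x|M_i)$.
* **(O)** If $M$ is a tube $H\times_LE$ with $\dim L<\dim H$, then $\mathbf 1=F(\emptyset)\to F(x)$ is $r$-cocartesian.

By [AF, 2.19 and 3.11], the colimit in (E) is the two-sided bar construction $F(M_-)\otimes_{F(M_0\times\mathbb R)}F(M_+)$. So (E) is Horev's excision axiom [Ho, §5.2].

## 3. Four geometric lemmas

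For $x\in\mathcal M_b$ with $b=(U\to O)$, let $\mathcal K_x$ be the $U$-category of disks in $x$:
$$\mathcal K_x(\psi:W\to U)=(\mathcal D_W)_{/\psi^*x}.$$

**Lemma 3.1.** For active $a:b\to b'$ and $x\in\mathcal M_b$, the functor $a_!:(\mathcal D_b)_{/x}\to(\mathcal D_{b'})_{/a_!x}$ is an equivalence.

*Proof.* By (T1) we may ignore the structure. Then $a_!$ composes $M\to U$ with a finite covering $U\to U'$. A disk embedded in $M$ over $U'$ inherits a map to $U$, and it is a disk over $U$. So the functor is essentially surjective.

For disks $D_1,D_2$ embedded in $M$, the mapping space in the first slice is a homotopy fibre of $\operatorname{Emb}_U(D_1,D_2)\to\operatorname{Emb}_U(D_1,M)$. The same holds for the second slice with $U'$ in place of $U$. Since $U\to U'$ has discrete fibres, $\operatorname{Emb}_U(D_1,M)$ is a union of path components of $\operatorname{Emb}_{U'}(D_1,M)$. Its preimage in $\operatorname{Emb}_{U'}(D_1,D_2)$ is $\operatorname{Emb}_U(D_1,D_2)$. So the homotopy fibres agree. ∎

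We use Lurie's Seifert–van Kampen theorem [HA, A.3.1]: if $(X_\lambda)$ is a poset-indexed diagram of open subsets of a space $X$, and $\{\lambda:z\in X_\lambda\}$ is weakly contractible for each $z\in X$, then $X$ is the homotopy colimit of the $X_\lambda$.

**Lemma 3.2.** Let $(M_\lambda)$ be a poset-indexed diagram of invariant open subsets of an $H$-manifold $M$. Let $L_1,\dots,L_m\le H$ be closed, and let $D_j$ be an $L_j$-disk. Put
$$X(N)=\prod_j\operatorname{Emb}^{L_j}(D_j,N).$$
For $e\in X(M)$, let $S(e)\subset M$ be the finite set of images of the zero sections. If $\{\lambda:S(e)\subset M_\lambda\}$ is weakly contractible for every $e$, then $\operatorname{colim}_\lambda X(M_\lambda)\simeq X(M)$.

*Proof.* The sets $X_\lambda=\{e:S(e)\subset M_\lambda\}$ are open in $X(M)$, and Seifert–van Kampen applies to them. It remains to show that $X(M_\lambda)\subset X_\lambda$ is a weak equivalence.

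Choose invariant inner products on the $D_j$ and put $s_t(v)=v/\sqrt{1+t^2|v|^2}$. This is an equivariant isotopy of self-embeddings, with $s_0$ the identity, and $s_t$ has image the open disk bundle of radius $1/t$. Precomposition with $s_t$ preserves both $X_\lambda$ and $X(M_\lambda)$. It carries any compact family in $X_\lambda$ into $X(M_\lambda)$ for large $t$. So every map of pairs $(D^k,\partial D^k)\to(X_\lambda,X(M_\lambda))$ deforms, through maps of pairs, into $X(M_\lambda)$. ∎

**Lemma 3.3.** Every $\mathcal K_x$ is sifted. If $x\in\mathcal M_{G/H}$ has underlying manifold $M$, then $\operatorname{Disj}^H(M)\to\mathcal K_x(G/H)$ is final.

*Proof.* We may ignore the structure. Since $\mathcal K_x$ restricts along $\psi$ to $\mathcal K_{\psi^*x}$, it suffices to take $x$ over $G/H$ and a cover $U=\coprod_jG/L_j\to G/H$. We claim that
$$\operatorname{Disj}^H(M)\to\mathcal K_x(U)$$
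is final.

An object of the target is a point $e\in X(M)$ as in Lemma 3.2. The comma category under $e$ has the homotopy type of
$$\operatorname*{colim}_{N\in\operatorname{Disj}^H(M)}\operatorname{hofib}_e\big(X(N)\to X(M)\big).$$
By Quillen's Theorem A [HTT, 4.1.3.1] and universality of colimits of spaces, it suffices to verify the hypothesis of Lemma 3.2.

For any $e'\in X(M)$, the set $H\cdot S(e')$ is finite, because each $L_j$ has finite index. The exponential map of an invariant metric shows that this set has arbitrarily small neighbourhoods that are $H$-disks. So the poset of $H$-disks containing $S(e')$ is cofiltered, hence weakly contractible. This proves the claim.

The case $U=G/H$ is the second assertion. Cancellation for final functors [HTT, 4.1.1.3] then shows that $\mathcal K_x(G/H)\to\mathcal K_x(U)$ is final. ∎

**Lemma 3.4.** Let $H$ be a compact Lie group. Let $\mathcal W$ be a diffeomorphism-invariant class of $n$-dimensional $H$-manifolds that contains $\emptyset$ and all tubes. Suppose that:

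* $\mathcal W$ is closed under finite disjoint unions and sequential unions of invariant open sets;
* for a collar gluing, $M\in\mathcal W$ whenever $M_-$, $M_+$ and $M_0\times\mathbb R$ lie in $\mathcal W$.

Then $\mathcal W$ contains every $n$-dimensional $H$-manifold.

*Proof.* Call an $H$-manifold $X$ of dimension $k\le n$ *good* if the total space of every $H$-vector bundle of rank $n-k$ over $X$ lies in $\mathcal W$. Orbits of dimension at most $n$ are good.

If $X\to Y$ is an $H$-vector bundle, every $H$-vector bundle on $X$ is pulled back from $Y$, by radial parallel transport for an invariant connection. Hence $X$ is good if $Y$ is good and $\dim X\le n$. It also follows that a collar gluing of a manifold induces one of any vector bundle over it. So the good manifolds of each dimension have the closure properties assumed for $\mathcal W$.

We show by induction on $k$ that every $X$ is good. The case $k=n$ is the lemma. For $k=0$, $X$ is a countable disjoint union of orbits, so it is good.

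For $k>0$ we use Wasserman's equivariant Morse theory [Wa, §4, especially 4.6 and 4.10]. There is a proper invariant function $g:X\to\mathbb R$, bounded below, whose critical set consists of nondegenerate critical orbits. Passing a critical value attaches disjoint handle bundles $D(E^-)\times_TD(E^+)$ to the sublevel set along $S(E^-)\times_TD(E^+)$. Here $T$ is a finite union of critical orbits and $E^\pm$ are $H$-vector bundles on $T$.

Choose regular values $t_0<t_1<\cdots$ tending to infinity, with $t_0<\min g$ and at most one critical value between consecutive terms. Put $X_i=\{g<t_i\}$, so that $X_0=\emptyset$. It suffices to show that $X_{i+1}$ is good if $X_i$ is.

Up to diffeomorphism, $X_{i+1}$ is divided by the properly embedded hypersurface
$$\Sigma=S(E^-)\times_T\mathring D(E^+)$$
into $X_i$ and the open handles. Here $\Sigma$ or $T$ may be empty. The union of the open handles is diffeomorphic to $E^-\oplus E^+$. Choose an invariant bicollar $\Sigma\times\mathbb R$, thin enough that $\Sigma\times[-1,1]$ is closed in $X_{i+1}$. It defines a collar gluing whose three pieces are diffeomorphic to
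$$X_i,\qquad E^-\oplus E^+,\qquad \Sigma\times\mathbb R .$$
The first is good by assumption. The second is a finite union of vector bundles over orbits. The third is a vector bundle over a manifold of dimension $k-1$. So all three are good, and hence so is $X_{i+1}$. ∎

## 4. Construction of factorization homology

**Proposition 4.1.** Let $\mathcal C$ be sifted-distributive. Then restriction $\operatorname{Fun}^\otimes_G(\mathcal M,\mathcal C)\to\operatorname{Fun}^\otimes_G(\mathcal D,\mathcal C)$ has a fully faithful left adjoint $A\mapsto\bar A$. The tautological cone exhibits $\bar A(x)$ as the colimit of $A$ over $\mathcal K_x$.

*Proof.* We work with the *cartesian* unstraightenings $\operatorname{Un}(\mathcal D)\subset\operatorname{Un}(\mathcal M)$ and $q:\operatorname{Un}(\mathcal C)\to\mathbb B^{op}$. The $G$-symmetric monoidal functors form the full subcategory of functors over $\mathbb B^{op}$ that preserve cartesian edges. We construct $\bar A$ as the $q$-left Kan extension of $A$.

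For $x\in\mathcal M_b$, let $J=\operatorname{Un}(\mathcal D)_{/x}$. Its objects are pairs $(f:b\to b',\ d\to f_!x)$ with $d\in\mathcal D_{b'}$. A morphism $(f_1,d_1)\to(f_2,d_2)$ consists of a factorization $f_1\simeq gf_2$ and a map $d_1\to g_!d_2$ over $f_{1!}x$. Since $q$ is cartesian, a $q$-colimit over $J$ is the same as an object of $\mathcal C_b$ corepresenting
$$c\longmapsto\lim_{J^{op}}Y_c,\qquad Y_c(f,d)=\operatorname{Map}_{\mathcal C_{b'}}(A(d),f_!c).\tag{3}$$

*Step 1: existence.* Let $J^{\rm in}\subset J$ be the full subcategory where $f$ is inert. Let $J^{\rm el}\subset J^{\rm in}$ be the full subcategory where, in addition, $b'$ is an orbit. Then $J^{\rm el}=\operatorname{Un}(\mathcal K_x)$.

Given $(f,d)$, factor $f=aj$ with $j$ inert and $a$ active. By Lemma 3.1, $d\to f_!x$ is the image under $a_!$ of a unique $\tilde d\to j_!x$. This gives a morphism $(f,d)\to(j,\tilde d)$, which is universal among morphisms to objects $(j',d')$ of $J^{\rm in}$. Indeed, orthogonality of $j'$ and $a$ identifies factorizations of $j$ through $j'$ with factorizations of $f$ through $j'$. Over each factorization, Lemma 3.1 identifies the spaces of maps of disks. So the inclusion $J^{\rm in}\subset J$ is a right adjoint, hence final.

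Next let $(f,d)\in J^{\rm in}$, with $b'=(U'\to O')$. If $f$ and $gf$ are inert, then so is $g$. Hence $J^{\rm el}_{/(f,d)}=\operatorname{Un}(\mathcal K_d)$. This is a disjoint union, indexed by the orbits $W\subset U'$, of categories with terminal objects $d|_W$. The Segal condition gives
$$\operatorname{Map}(A(d),f_!c)\simeq\prod_W\operatorname{Map}\big(A(d|_W),(f_!c)|_W\big).$$
So $Y_c$ on $(J^{\rm in})^{op}$ is right Kan extended from $(J^{\rm el})^{op}$.

Thus (3) is the functor (1) for the diagram $A$ on $\mathcal K_x$. By Lemma 3.3 and (C1) this diagram has a colimit. By [HTT, 4.3.2.12–4.3.2.17], the $q$-left Kan extension $\bar A$ exists, extends $A$, and satisfies
$$\operatorname{Map}(\bar A,F)\simeq\operatorname{Map}(A,F|_{\mathcal D})\tag{4}$$
for every functor $F$ over $\mathbb B^{op}$.

It remains to show that $\bar A$ preserves cartesian edges. This means that the comparison maps
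$$\beta_f:\bar A(f_!x)\to f_!\bar A(x)$$
are invertible. They satisfy $\beta_{gf}\simeq g_!(\beta_f)\circ\beta_g$.

*Step 2: inert morphisms.* Let $f$ be the inert morphism given by $\psi:W\to U$. Since $\bar A(x)$ is a colimit, the restriction of its cone along $\psi$ is universal. That restriction is indexed by $\mathcal K_{\psi^*x}$. So $\beta_f$ compares two universal cones and is invertible.

For a general inert $f$, apply this to each inert projection $\rho$ from the target to one of its orbits, and to $\rho f$. Then $\rho_!\beta_f$ is invertible for all $\rho$. By the Segal condition, $\beta_f$ is invertible.

*Step 3: active morphisms.* The same argument reduces an arbitrary $f$ to one whose target is an orbit. After factoring, we may assume $f=a_p:b\to O$, where $b=(p:U\to O)$. Put $y=f_!x$.

The pullbacks of $a_p$ define a functor $(\mathcal O_{/O})^{op}\times\Delta^1\to\mathbb B$ whose edges in the first direction are inert. Pull $\bar A$ back along it. By Step 2, we obtain $O$-functors at the two ends, and the Segal equivalences identify the first with $p_*(\bar A|_U)$. The maps $\beta$ form an $O$-natural transformation
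$$\beta:\ \bar A|_O\circ p_\otimes\ \Longrightarrow\ p_\otimes\circ p_*(\bar A|_U)$$
of $O$-functors $p_*(\mathcal M|_U)\to\mathcal C|_O$. Evaluate it on the tautological cone
$$(p_*\mathcal K_x)^\triangleright\to p_*(\mathcal K_x^\triangleright)\to p_*(\mathcal M|_U).$$

Lemma 3.1 gives $p_*\mathcal K_x\simeq\mathcal K_y$, so the source is the colimit cone of $\bar A(y)$. The target is a colimit cone by (C2). The transformation is invertible on the base $p_*\mathcal K_x$, because $A$ is $G$-symmetric monoidal. Hence it is invertible at the vertex, where it is $\beta_f$.

So $\bar A$ is $G$-symmetric monoidal. Now (4) gives the adjunction, and its unit is invertible because $\bar A$ extends $A$. ∎

We write $\int_xA=\bar A(x)$. For finite $G$ this is Horev's defining formula.

## 5. Proofs of Theorem A and Corollary B

**Proposition 5.1.** The functor $F=\int A$ satisfies (E), (S) and (O).

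*Proof.* Fix $O=G/H$, and put $\mathcal E=\operatorname{Un}(\mathcal D|_O)\subset\mathcal N=\operatorname{Un}(\mathcal M|_O)$. For $z\in\mathcal N$, let $h_z$ be the presheaf $\operatorname{Map}_{\mathcal N}(-,z)$ on $\mathcal E$. For $c\in\mathcal C_O$, define a presheaf on $\mathcal N$ by $Y_c(z)=\operatorname{Map}(F(z),\psi^*c)$, where $z$ lies over $\psi$. Since $\mathcal E_{/z}=\operatorname{Un}(\mathcal K_z)$, Proposition 4.1 gives, naturally in $z$,
$$Y_c(z)\simeq\operatorname{Map}(h_z,\,Y_c|_{\mathcal E}).\tag{5}$$

*Axioms (E) and (S).* Let $x\in\mathcal M_O$ have underlying manifold $M$. Let $(M_\lambda)$ be a poset-indexed diagram of invariant open subsets such that
$$\{\lambda:S\subset M_\lambda\}\text{ is weakly contractible for every finite }S\subset M.\tag{6}$$
Let $d\in\mathcal E$ have underlying $L$-disk $D$, where $L\le H$. By (T1), the map $h_{x|M_\lambda}(d)\to h_x(d)$ is a base change of $\operatorname{Emb}^L(D,M_\lambda)\to\operatorname{Emb}^L(D,M)$. Lemma 3.2 and universality of colimits give $\operatorname{colim}_\lambda h_{x|M_\lambda}\simeq h_x$. By (5), $F(x)$ is the colimit of the $F(x|M_\lambda)$.

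An exhaustion satisfies (6). So does the diagram $(f^{-1}I)_{I\in\mathcal I}$, since the $I$ containing $f(S)$ form a nonempty poset closed under intersection. This proves (E) and (S).

*Axiom (O).* Suppose $M$ has no finite $H$-orbit, as is the case for the tubes in (O). We claim that the square
$$\begin{array}{ccc}
\operatorname{colim}_{\psi\in\mathcal P}h_{\psi^*\emptyset}&\longrightarrow&h_\emptyset\\
\downarrow&&\downarrow\\
\operatorname{colim}_{\psi\in\mathcal P}h_{\psi^*x}&\longrightarrow&h_x
\end{array}$$
is a pushout of presheaves. Evaluate at a disk $d$ over $\chi\in\mathcal O_{/O}$. Since $\psi^*x\to x$ is cartesian,
$$h_{\psi^*x}(d)\simeq\operatorname{Map}(\chi,\psi)\times h_x(d),$$
and the same holds for $\emptyset$.

If $\chi\in\mathcal P$, then $\operatorname{colim}_{\psi\in\mathcal P}\operatorname{Map}(\chi,\psi)$ is contractible. So both horizontal maps are equivalences.

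If $\chi\notin\mathcal P$, both terms on the left are empty, and $d$ is an $H$-disk. No nonempty $H$-disk embeds in $M$. So the two terms on the right are both empty if $d\neq\emptyset$, and both contractible if $d=\emptyset$. Thus both vertical maps are equivalences.

This proves the claim. Mapping the square into $Y_c|_{\mathcal E}$ and using (5) gives exactly (2) for $F(\emptyset)\to F(x)$. ∎

**Proof of Theorem A.** By Propositions 4.1 and 5.1, it remains to show that if $F$ satisfies the three axioms, then the counit
$$\varepsilon:F'=\textstyle\int(F|_{\mathcal D})\to F$$
is invertible. Both $F'$ and $F$ satisfy the axioms, and $\varepsilon$ is invertible on disks.

By the Segal condition it suffices to treat objects over orbits $G/H$. Closed subgroups of $G$ satisfy the descending chain condition. So we may assume that $\varepsilon$ is invertible over $G/L$ for all proper closed subgroups $L<H$.

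Let $\mathcal W$ be the class of $H$-manifolds $M$ such that $\varepsilon_x$ is invertible for every structure $x$ on $M$. We check the hypotheses of Lemma 3.4.

By (T2) and monoidality, $\mathcal W$ contains $\emptyset$ and is closed under finite disjoint unions. By (S), it is closed under sequential unions. In a collar gluing, each $f^{-1}I$ is a finite disjoint union of manifolds diffeomorphic to $M_-$, $M_+$ or $M_0\times\mathbb R$. So (E) gives the gluing condition.

A tube $H\times_LE$ with $\dim L=\dim H$ is a disk, so it lies in $\mathcal W$. Let $x$ be a structure on any other tube. By (O), both $\mathbf 1\to F'(x)$ and its composite with $\varepsilon_x$ are $r$-cocartesian. Hence $\varepsilon_x$ is $r$-cocartesian. By induction $r(\varepsilon_x)$ is invertible. Now (2) and the Yoneda lemma show that $\varepsilon_x$ is invertible.

By Lemma 3.4, $\mathcal W$ contains every $H$-manifold. ∎

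**Proof of Corollary B.** Axiom (O) is vacuous, so we need only check (C1) and (C2). Every map of orbits is now a cover.

Let $\mathcal K$ be a sifted $O$-category. The constant $O$-category on $\mathcal K(O)$ maps to $\mathcal K$ by a fibrewise final functor. So cones under $P:\mathcal K\to\mathcal C|_O$ are the same as ordinary cones under $\mathcal K(O)\to\mathcal C_O$. A universal cone exists because $\mathcal K(O)$ is sifted. It stays universal over $\psi:W\to O$, because $\psi^*$ preserves sifted colimits and $\mathcal K(O)\to\mathcal K(W)$ is final. This proves (C1), and shows that sifted colimit cones are detected in the fibre over $O$.

For (C2), note that $p_*\mathcal K$ is sifted, since finite products of final functors are final. Its fibre over $O$ is $\prod_{W\subset U}\mathcal K(W)$, and the projections from this product are final. So the cone in $\prod_W\mathcal C_W$ is an ordinary sifted colimit cone. The functor $p_\otimes$ is a composite of norms and tensor products, so it preserves this colimit. ∎

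## 6. Genuine spectra

We first express disk algebras operadically. Write $\mathcal D^\otimes,\mathcal C^\otimes\to\mathbb B$ for the cocartesian unstraightenings. Let $\mathcal R\subset\mathcal D^\otimes$ be the full subcategory of disks for which $M\to U$ is itself a vector bundle, that is, $\widetilde U=U$.

Call a morphism of $\mathcal R$ *inert* if it is cocartesian over an inert morphism, and *active* if it lies over an active one. Since $\mathcal R$ is closed under inert transport, these classes form a factorization system [HA, 2.1.2.5]. Let $\operatorname{Alg}_{\mathcal R}(\mathcal C)$ be the category of functors $\mathcal R\to\mathcal C^\otimes$ over $\mathbb B$ that send inert morphisms to cocartesian ones.

For $V$-framings we write $\mathbb E_V=\mathcal R$. For finite $G$ this is the little $V$-disks operad, by [Ho, §3.9]. The next lemma extends [Ho, §3.7].

**Lemma 6.1.** Restriction is an equivalence $\operatorname{Fun}^\otimes_G(\mathcal D,\mathcal C)\simeq\operatorname{Alg}_{\mathcal R}(\mathcal C)$.

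*Proof.* By (T2), a disk $x=(M\to U\to O)$ determines an object $\tilde x=(M\to\widetilde U\to O)$ of $\mathcal R$ and an active cocartesian morphism $\tilde x\to x$.

For $z\in\mathcal R$, the map $\operatorname{Map}(z,\tilde x)\to\operatorname{Map}(z,x)$ is an equivalence. Without structures it is a homeomorphism, because each connected fibre of $z$ lands in a single component. With structures it is a base change of that map, by (T2).

So $\mathcal R_{/x}$ has the terminal object $\tilde x$. By [HTT, 4.3.2.15], functors $\mathcal R\to\mathcal C^\otimes$ over $\mathbb B$ are equivalent to functors $\mathcal D^\otimes\to\mathcal C^\otimes$ over $\mathbb B$ that send every $\tilde x\to x$ to a cocartesian morphism.

If $x\to y$ is cocartesian, then $\tilde x\to y$ factors as an inert morphism $\tilde x\to\tilde y$ followed by $\tilde y\to y$. By cancellation for cocartesian morphisms, such a functor preserves all cocartesian morphisms exactly when its restriction to $\mathcal R$ is an algebra. ∎

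From now on $\mathcal F$ consists of all closed subgroups. We use the following result.

> **[HJS, Theorem D].** For a compact Lie group $G$, the presentable $G$-category $\underline{\mathrm{Sp}}_G$ has a unique structure of finite-index norms that is distributive over all parametrized colimits and compatible with $\Sigma^\infty_+$. Here $G$-spaces carry their cartesian norms.

In particular $\underline{\mathrm{Sp}}_G$ is sifted-distributive, and it restricts to $\underline{\mathrm{Sp}}_H$ for $H\le G$.

**Lemma 6.2.** Let $O=G/H$.

1. For a small diagram $P:\mathcal K\to\underline{\mathrm{Sp}}_G|_O$, we have $\Phi^H(\operatorname{colim}P)\simeq\operatorname{colim}_{\mathcal K(O)}\Phi^HP$.
2. A map $u$ in $\mathrm{Sp}^H$ is $r$-cocartesian if and only if $\Phi^Hu$ is invertible.
3. For $L\le H$ of finite index, $\Phi^HN_L^H\simeq\Phi^L$.

*Proof.* (1) The functor $\Phi^H$ has a right adjoint $\Xi$. Its values restrict to zero on proper subgroups, since $\Phi^H$ kills spectra induced from them. For $c=\Xi Y$, the presheaf in formula (1) of §2.3 is therefore contractible away from the full subcategory $\mathcal K(O)\subset\operatorname{Un}(\mathcal K)$. No object of this subcategory maps to an object outside it, so the presheaf is right Kan extended from it. Hence
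$$\operatorname{Cone}(P,\Xi Y)\simeq\lim_{k\in\mathcal K(O)^{op}}\operatorname{Map}(\Phi^HP(k),Y),$$
which is the claim.

(2) Let $E\mathcal P=\operatorname{colim}_{\mathcal P}H/L$ be the universal space for the proper subgroups of $H$. Then $\operatorname{Map}(rX,rc)\simeq\operatorname{Map}(E\mathcal P_+\wedge X,c)$. So $u$ is $r$-cocartesian exactly when the square $E\mathcal P_+\wedge u\to u$ is a pushout. This says that $\widetilde E\mathcal P\wedge u$ is invertible, or equivalently that $\Phi^Hu$ is.

(3) Let $p:G/L\to G/H$ be the projection. An ordinary colimit in $\mathrm{Sp}^L$ indexed by $I$ is a parametrized colimit over the constant $G/L$-category $\underline I$, and $(p_*\underline I)(O)=I$. By distributivity and part (1), $\Phi^HN_L^H$ preserves colimits.

Thus $\Phi^HN_L^H$ and $\Phi^L$ are both symmetric monoidal left adjoints. They agree after composition with $\Sigma^\infty_+$, since $\operatorname{Map}_L(H,X)^H=X^L$. The category $\mathrm{Sp}^L$ is obtained from $L$-spaces by universally pointing and then inverting representation spheres [GM, Appendix C]. So the two functors agree. ∎

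**Proof of Theorem C.** Part (1) follows from Theorem A, Lemma 6.1 and Lemma 6.2(2). Part (2) follows from Proposition 4.1, Lemma 6.2(1) and Lemma 3.3.

For part (3), let $G=S^1$. Since $G$ is connected, every cover of $G/G$ has trivial action. So the full subcategory of $\mathbb B$ over $G/G$ is $\mathrm{Fin}_*$, and no other object maps to it.

Let $\mathcal X$ be the full $G$-symmetric monoidal subcategory of $G$-spaces consisting of the objects that become terminal on restriction to every proper subgroup of $G$. Its values off $\mathrm{Fin}_*$ are terminal, so it is right Kan extended from $\mathrm{Fin}_*$. Taking $G$-fixed points identifies $\mathcal X_{G/G}$ with spaces under cartesian product. Hence a $G$-symmetric monoidal functor $\mathbf{Mfld}\to\mathcal X$ is the same as a symmetric monoidal functor from $G$-manifolds to spaces.

Take the functor sending $M$ to the space $Q(M)$ of all finite unordered configurations in $M$, ignoring the action. Let $F$ be the resulting functor to $\mathcal X$, followed by $\Sigma^\infty_+$.

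For a diagram satisfying (6), Seifert–van Kampen gives $\operatorname{colim}Q(M_\lambda)\simeq Q(M)$. The indexing poset is weakly contractible, by (6) with $S=\emptyset$, so the fixed points of proper subgroups also form colimit cones. Hence $F$ satisfies (E) and (S).

For the tube $M=S^1\times\mathbb R^{n-1}$, we have $\Phi^GF(M)=\Sigma^\infty_+Q(M)$, and $Q(M)$ has infinitely many components. So (O) fails, and $F$ is not a factorization homology. ∎

In particular, for an $\mathbb E_{\mathbb C}$-algebra $A$ in $\underline{\mathrm{Sp}}_{S^1}$, the inclusion of an annulus in $\mathbb C$ gives a map of genuine $S^1$-spectra $\int_{S^1\times\mathbb R}A\to A$. Horev's introduction singles out the source of this map as lacking a definition.

## 7. Norms along arbitrary closed subgroups

Let $H\le G$ be closed and let $V$ be an $H$-representation of dimension $n$. Let $\mathcal R'=\mathbb E_V$, formed for the group $H$. Let $\mathcal R$ be formed for $G$ and the bundle $\theta=(G\times_HV\to G/H)$. Induction $G\times_H(-)$ defines a functor $\iota:\mathcal R'\to\mathcal R$, lying over the induction functor on covers. It preserves inert and active morphisms. Write $\operatorname{res}_H\mathcal C$ for the restriction of $\mathcal C$ along induction of covers.

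**Proposition 7.1.** For every $G$-symmetric monoidal category $\mathcal C$, restriction is an equivalence $\iota^*:\operatorname{Alg}_{\mathcal R}(\mathcal C)\to\operatorname{Alg}_{\mathcal R'}(\operatorname{res}_H\mathcal C)$.

*Proof.* The argument follows the pattern of [HA, 2.3.3.23]. We need two facts.

**(a)** *For $y\in\mathcal R'$, the functor $\iota$ is an equivalence between the categories of active morphisms into $y$ and into $\iota y$.*

Let $y$ lie over $b$. Active transport and the construction $d\mapsto\tilde d$ of Lemma 6.1 are inverse equivalences between the first category and $(\mathcal D_b)_{/y}$. The same holds for $\iota y$. By (T1) these slices do not depend on the structure, and induction identifies them.

**(b)** *Let $\mathcal R^{\rm el}$ consist of the objects over orbits and the inert morphisms between them. Then $\iota:\mathcal R'^{\rm el}\to\mathcal R^{\rm el}$ is an equivalence.*

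Equivariant open embeddings between representations deformation retract onto linear isomorphisms: first translate so that $e(0)=0$, then use $e(tv)/t$. So every morphism of $\mathcal R$ lying over an inert morphism between orbits is inert.

Let $y_0=(G\times_HV\to G/H)$, with its tautological structure. Let $z\in\mathcal R^{\rm el}$ be an $L$-representation $E$ with a $\theta$-structure $\ell$. Let $\mathrm{Fr}$ be the space of pairs consisting of a point $o\in(G/H)^L$ and an $L$-linear isomorphism $E\cong\theta_o$.

A morphism $y_0\to z$ consists of a point $o\in(G/H)^L$, an $L$-embedding $\theta_o\to E$, and a path of structures. Linearize the embedding and evaluate the structures at the origin. This identifies the mapping space, up to homotopy, with the space of paths in $\mathrm{Fr}$ that have arbitrary starting point and end at $\ell(0)$. That space is contractible, so $y_0$ is initial.

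The same argument shows that $V$ is initial in $\mathcal R'^{\rm el}$, and $\iota V=y_0$. Both categories are left fibrations over $\mathcal O^{op}$, because the orbit category of $H$ is $\mathcal O_{/(G/H)}$. A map of left fibrations that sends an initial object to an initial object is an equivalence. This proves (b).

Now let $A'$ be an $\mathcal R'$-algebra. We form its right Kan extension along $\iota$ relative to $\mathcal C^\otimes\to\mathbb B$, by applying [HTT, §4.3.2] to the mapping cylinder of $\iota$. Its value at $x\in\mathcal R$ over $b=(U\to O)$ must represent
$$c\longmapsto\lim_{(g:x\to\iota y)\in I}\operatorname{Map}(g_!c,A'(y)),\qquad I=\mathcal R'\times_{\mathcal R}\mathcal R_{x/}.\tag{7}$$
Let $I^{\rm el}\subset I^{\rm in}\subset I$ be the full subcategories where $g$ is inert and, for $I^{\rm el}$, where $y$ also lies over an orbit.

By (a), the inert–active factorization of $g$ has the form $x\to\iota\tilde y\to\iota y$, for a unique active morphism $\tilde y\to y$. Let $x\to\iota y'$ be inert. By uniqueness of factorizations and (a), both $\operatorname{Map}_I(y',y)$ and $\operatorname{Map}_I(y',\tilde y)$ are the space of inert morphisms $y'\to\tilde y$ under $x$. So $I^{\rm in}$ is coreflective in $I$, all its morphisms are inert, and (7) may be computed on $I^{\rm in}$.

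As in Step 1 of Proposition 4.1, the Segal condition and the fact that $A'$ is an algebra show that the diagram on $I^{\rm in}$ is right Kan extended from $I^{\rm el}$. By (b), $I^{\rm el}\simeq(\mathcal O_{/U})^{op}$. This category has one summand for each orbit $W\subset U$, with initial object $x\to x|_W\simeq\iota y_W$. So (7) is represented by
$$(A'(y_W))_W\in\prod_W\mathcal C_W\simeq\mathcal C_b .$$

Thus the extension $\iota_*A'$ exists, and $g_!\big((\iota_*A')(x)\big)\to A'(y)$ is invertible for every $g\in I^{\rm el}$. Checking one orbit at a time, it follows that $\iota_*A'$ is an algebra and that the counit $\iota^*\iota_*A'\to A'$ is invertible. By (b) and the Segal condition, $\iota^*$ is conservative on algebras. A conservative functor with a fully faithful right adjoint is an equivalence. ∎

**Proof of Corollary D.** Take $V=T_{eH}(G/H)$. Then $\theta=T(G/H)$, so the $G$-manifold $G/H$ has a tautological $\theta$-structure. By Proposition 7.1 and Lemma 6.1, an $\mathbb E_V$-algebra $A$ in $\underline{\mathrm{Sp}}_H$ determines a $\theta$-structured disk algebra $\widetilde A$ in $\underline{\mathrm{Sp}}_G$. Define
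$$N_H^GA=\int_{G/H}\widetilde A\ \in\ \mathrm{Sp}^G.$$

If $H$ has finite index, then $n=0$, and $G/H$ is the disk obtained from $y_0$ by active transport along $G/H\to G/G$. So we recover the usual norm of the underlying $H$-spectrum $A(V)$.

By Theorem C(2), $\Phi^KN_H^GA$ is the colimit of $\Phi^K\widetilde A(D)$ over $\operatorname{Disj}^K(G/H)$. Write $D=\coprod_jK\times_{K_j}D_j$, where $D_j$ is a $K_j$-representation centred at $g_jH$. Then $K_j=K\cap g_jHg_j^{-1}$.

By the proof of (b), there is an inert morphism $y_0\to D_j$ over the map $G/K_j\to G/H$ determined by $g_jH$. So $\widetilde A(D_j)$ is the corresponding conjugated restriction of $A(V)$. Monoidality and Lemma 6.2(3) give
$$\Phi^K\widetilde A(D)\simeq\bigotimes_j\Phi^KN_{K_j}^K\widetilde A(D_j)\simeq\bigotimes_j\Phi^{H\cap g_j^{-1}Kg_j}A(V).$$

If the identity component of $K$ is not subconjugate to $H$, then $G/H$ has no finite $K$-orbit. The only $K$-disk in $G/H$ is then empty, and the colimit is $\mathbb S$. ∎
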